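\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sn}{\mathbb S^n}
\newcommand{\Hm}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Funk-Type Transforms with Poles on a Hypersurface]
{On Funk-Type Transforms with Poles on an Algebraic Hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 44A12; Secondary 33C55, 31B05}

\begin{abstract}
We study the transform that averages a function on the unit sphere over
all hyperplane sections whose poles lie on a given hypersurface. For a
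great subsphere this is the parallel slice transform, and its kernel is
infinite-dimensional. We prove that an irreducible algebraic hypersurface
of degree $d$ can produce an infinite-dimensional kernel only if some great
circle lies on it or meets it in $d$ real points, counted with
multiplicity. If there is no such circle, an arbitrarily small piece of the
hypersurface determines every continuous function up to finitely many
spherical harmonics, with logarithmic stability. The same conclusions
hold for every nonsingular irreducible curve on the two-dimensional sphere
with total curvature less than $2\pi d$. The results cover all positively
curved algebraic ovaloids other than quadrics and the nodal sets of most
spherical harmonics of large degree. For these hypersurfaces they give the
spherical analogue of the Bourgain--Rudnick finiteness theorem for nodal
sets on the torus.
\end{abstract}

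\maketitle

\section{Introduction}

Let $\sn$ be the unit sphere in $\R^{n+1}$, $n\ge2$, and let
$\Gamma\subset\sn$. The subject of this article is the operator
\begin{equation}\label{M}
(M_\Gamma f)(\theta,t)=\int\limits_{\{x\in\sn:\ x\cdot\theta=t\}}f(x)\,d_*x,
\qquad \theta\in\Gamma,\quad -1<t<1,
\end{equation}
where $f\in C(\sn)$ and $d_*x$ is the invariant probability measure on the
section. We call $\theta$ the \emph{pole} of the section. When $\Gamma$ is
a hypersurface, $f$ and $M_\Gamma f$ depend on the same number of
variables, and we ask how much of $f$ can be recovered. No assumption on
the support or the symmetry of $f$ is made.

If $\Gamma=\sn\cap a^\perp$, the cutting planes are parallel to $a$, and
(\ref{M}) is the normalized parallel slice transform of Hielscher and
Quellmalz \cite{HQ} and Rubin \cite{Ru}. Agranovsky and Rubin \cite{AR}
showed that the Funk transform over planes through an exterior point is
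equivalent to it. The kernel consists of all functions that are odd with
respect to $a^\perp$, so half of the information is lost. One remedy is to
use several pencils of planes \cite{A20}. Another is to bend $\Gamma$.

The second remedy leads to the problem of injectivity sets for spherical
means; see Agranovsky and Quinto \cite{AQ}, Agranovsky, Volchkov, and
Zalcman \cite{AVZ}, and Agranovsky \cite{A00}. The kernel of $M_\Gamma$ is
generated by the spherical harmonics that vanish on $\Gamma$. Hence only
algebraic hypersurfaces are of interest, and the basic question is on
which of them infinitely many independent harmonics can vanish. The same
question arises in the work of Logunov and Malinnikova \cite{LM} on
harmonic functions with a common zero set. On the standard flat torus,
Bourgain and Rudnick \cite{BR} proved that a real-analytic hypersurface of
nonzero Gauss--Kronecker curvature lies in the nodal sets of only finitely
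many independent eigenfunctions.

On the sphere, the work known to us concerns mainly quadrics. Small
subspheres were treated by Ungar \cite{Un} and Schneider \cite{Sch}. They
fail to be injectivity sets for a dense set of radii. On $\mathbb S^3$
they give an infinite-dimensional kernel whenever the radius is a rational
multiple of $\pi$, so the theorem of \cite{BR} does not carry over
literally. General quadrics were studied by Agranovsky and Krasnov
\cite{AK}. Greilhuber \cite{Gr} proved that the kernel is two-dimensional
for a generic harmonic quadric, and Vasilyev \cite{Va} gave further
quadrics with infinite-dimensional kernel. For circles on $\mathbb S^2$
the question is arithmetic; see Mangoubi and Weller Weiser \cite{MW} and
the recent preprint of Deng \cite{De} on the zonal case.

Here we deal with hypersurfaces $\{Q=0\}$ of degree $d\ge3$, for which
separation of variables is not available. We show that the \emph{non-real}
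zeros of $Q$ obstruct the vanishing of harmonics of high degree. Two
earlier results point in this direction. By a theorem of Brelot and
Choquet \cite{BC}, a nonconstant polynomial that does not change sign
divides no nonzero harmonic polynomial. Zelditch \cite{Ze} proved that, for
ergodic eigenfunctions on a surface, the zeros on a generic complexified
geodesic condense on its real points. Our estimate expresses a related
principle, but it holds for every spherical harmonic and excludes even one
non-real zero lying on a fixed hypersurface. Passing to the complex points
of a nodal set is also an ingredient of \cite{BR}.

{\bf Plan of the Paper and Main Results.} Section 2 fixes the notation and
gives a bound for harmonic polynomials in $\C^{n+1}$. In Section 3 we
express the kernel of $M_\Gamma$ through spherical harmonics. Section 4
introduces a condition (N) on the form $Q$. It holds, in particular, if $Q$
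has a non-real root, and does not vanish identically, on every
two-dimensional subspace of $\R^{n+1}$.

The main result is Theorem \ref{main} in Section 5. If $Q$ is irreducible
and satisfies (N), and $\Gamma$ is any open piece of the regular part of
$\sn\cap\{Q=0\}$, then
\begin{equation}\label{intro}
\max_{\sn}|H|\le C^m\sup_\Gamma|H|
\end{equation}
for \emph{all} spherical harmonics $H$ of sufficiently large degree $m$.
Thus $\ker M_\Gamma$ is finite-dimensional. Inequalities of this kind
define the ``good'' hypersurfaces of Toth and Zelditch \cite{TZ}. We deduce
logarithmic stability of the inversion (Theorem \ref{inv}). We also show
that, unlike the subspheres of Ungar and Schneider, the non-injectivity
hypersurfaces near $Q$ are confined to a proper algebraic subset
(Theorem \ref{open}). For an arbitrary $Q$, Theorem \ref{loc} says that the
harmonics divisible by $Q$ are exponentially concentrated along the great
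circles on which $Q$ has only real roots. All these statements rest on
Theorem \ref{core}, which is proved in Section 6.

In Section 7 we verify (N) for three classes:
\begin{itemize}
\item positively curved algebraic ovaloids other than quadrics, in every
dimension (Theorem \ref{convex});
\item nonsingular curves of degree $d$ on $\mathbb S^2$ with total curvature
less than $2\pi d$; the great circle shows that the inequality must be
strict (Theorem \ref{curv});
\item nodal sets of random spherical harmonics of degree $d$, with
probability at least $1-e^{-c\sqrt d}$ (Theorem \ref{random}).
\end{itemize}

We do not obtain a complete classification. Nothing new is claimed about
the dimension of the kernel for quadrics, or for forms of higher degree
that violate (N). For the latter we have only Theorem \ref{loc}.

\section{Preliminaries}

\subsection{Notation}
For $z,z'\in\C^{n+1}$ we write $z\cdot z'=\sum z_jz'_j$ and
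$|z|^2=z\cdot\bar z$. A \emph{form} is a homogeneous polynomial on
$\C^{n+1}$. It is \emph{real} if its coefficients are real. For a form $P$
we set
\[
Z(P)=\{z\in\C^{n+1}:P(z)=0\},\qquad \|P\|=\max_{\sn}|P|.
\]
The space of harmonic forms of degree $m$ is denoted by $\Hm_m$ and is
identified with the space of spherical harmonics. Its dimension $h_m$ does
not exceed $(m+1)^n$. The measure on $\sn$ has total mass one, and $f_m$
is the orthogonal projection of $f$ onto $\Hm_m$. We put $\lambda=(n-1)/2$
and $G_m=C_m^\lambda/C_m^\lambda(1)$, where $C_m^\lambda$ is the Gegenbauer
polynomial. Then $|G_m|\le1$ on $[-1,1]$. The letters $c$ and $C$ denote
positive constants that may change from line to line.

Let
\[
\N=\{\zeta=e+ie':\ e,e'\in\sn,\ e\cdot e'=0\},
\]
and let $E_\zeta\subset\R^{n+1}$ be the plane spanned by $e$ and $e'$. With
a form $P$ and a point $\zeta\in\N$ we associate the polynomial
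\[
P_\zeta(w)=P\Big(\frac{\zeta+w\bar\zeta}{2}\Big),\qquad w\in\C.
\]
The circle $|w|=1$ corresponds to the great circle $\sn\cap E_\zeta$,
because
\begin{equation}\label{circle}
\frac{\zeta+e^{2i\vp}\bar\zeta}{2}=e^{i\vp}(e\cos\vp+e'\sin\vp).
\end{equation}
If $H\in\Hm_m$, then $H(\zeta/2)=H_\zeta(0)$ is the Fourier coefficient of
order $-m$ of the restriction of $H$ to this great circle.

\subsection{Harmonic Forms in the Complex Space}
We define
\[
A(H)=\max_{\zeta\in\N}|H(\zeta/2)|,\qquad
L(z)=\Big(|z|^2+\sqrt{|z|^4-|z\cdot z|^2}\,\Big)^{1/2}.
\]
The function $L$ is the Lie norm. Clearly $|z|\le L(z)\le\sqrt2\,|z|$, and
$L(z)=\sqrt2\,|z|$ if $z\cdot z=0$. The next lemma comes from a classical
reproducing formula; cf.\ \cite{Mo}.

\begin{lemma}\label{lie}
If $H\in\Hm_m$, then $A(H)\le\|H\|$ and
\begin{equation}\label{bound}
|H(z)|\le h_m\,A(H)\,L(z)^m,\qquad z\in\C^{n+1}.
\end{equation}
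\end{lemma}

\begin{proof}
The first inequality follows from (\ref{circle}) and the maximum principle
for $H_\zeta$. Let $d\eta$ be the $O(n+1)$-invariant probability measure on
$\N$. Since $\eta\cdot\eta=0$ on $\N$, the form $(z\cdot\bar\eta)^m$ is
harmonic. The operator
\[
H\mapsto h_m\int_\N H(\eta/2)\,(z\cdot\bar\eta)^m\,d\eta
\]
acts on $\Hm_m$ and commutes with $O(n+1)$, so it is a scalar. Its trace is
$h_m\int_\N(\eta\cdot\bar\eta/2)^m d\eta=h_m$. Hence it is the identity.

It remains to show that $|z\cdot\bar\eta|\le L(z)$. Write
$z=e^{i\vp}(\alpha p+i\beta p')$ with real orthonormal vectors $p,p'$ and
$\alpha\ge\beta\ge0$. Then $|z|^2=\alpha^2+\beta^2$ and
$|z\cdot z|=\alpha^2-\beta^2$, whence $L(z)=\alpha+\beta$. Finally,
$|p\cdot\bar\eta|\le1$ and $|p'\cdot\bar\eta|\le1$.
\end{proof}

\section{Slice Transforms and Nodal Hypersurfaces}

Let $\mu$ be the probability measure on $(-1,1)$ proportional to
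$(1-t^2)^{n/2-1}dt$. The reproducing kernel of $\Hm_m$ is
$h_mG_m(x\cdot\theta)$. Integration over slices gives
\begin{equation}\label{FH}
f_m(\theta)=h_m\int_{-1}^1(M_\Gamma f)(\theta,t)\,G_m(t)\,d\mu(t),
\qquad\theta\in\Gamma.
\end{equation}
The polynomials $G_m$ are complete in $L^2(\mu)$, and we arrive at the
well-known description
\begin{equation}\label{ker}
\ker M_\Gamma=\{f\in C(\sn):\ f_m|_\Gamma=0\ \text{ for all } m\}.
\end{equation}

\begin{definition}
Let $Q$ be a real form that is irreducible over $\C$. A \emph{piece of}
$\{Q=0\}$ is a nonempty relatively open subset of
$\{x\in\sn: Q(x)=0,\ \nabla Q(x)\ne0\}$.
\end{definition}

These are the only hypersurfaces we need to consider. Indeed, suppose that
$\Gamma$ is a connected real-analytic hypersurface and
$\ker M_\Gamma\neq\{0\}$. By (\ref{ker}), a nonzero real form vanishes on
$\Gamma$, and so does one of its $\R$-irreducible factors $Q$. The set
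$\{Q=0,\nabla Q=0\}$ has complex codimension at least two, so $\nabla Q\ne0$
on a dense open subset of $\Gamma$. This rules out a factorization
$Q=\pm P\bar P$. Thus $Q$ is irreducible over $\C$, and $\Gamma$ has a dense
subset which is a piece of $\{Q=0\}$.

Smallness on a piece propagates to the whole complex cone.

\begin{lemma}\label{prop}
Let $\Gamma$ be a piece of $\{Q=0\}$, and let $H_j\in\Hm_{m_j}$, $m_j\ge1$,
$\|H_j\|=1$. If the functions $u_j=m_j^{-1}\log|H_j|$ tend to $-\infty$
uniformly on $\Gamma$, then they do so uniformly on compact subsets of
$Z(Q)$. In particular, a harmonic form vanishing on $\Gamma$ is divisible
by $Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lie}, the plurisubharmonic functions $u_j$ are locally
uniformly bounded above. We use a consequence of the two-constants
theorem: if subharmonic functions in a disc are uniformly bounded above
and tend to $-\infty$ uniformly on a segment, then they tend to $-\infty$
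locally uniformly in the disc.

Let $Z^\circ=Z(Q)\cap\{\nabla Q\ne0\}$. Near a point of $\Gamma$, the
implicit function theorem parametrizes $Z^\circ$ by a polydisc in $\C^n$ in
such a way that real points go to the cone over $\Gamma$. Applying the
above fact in each variable, we see that $u_j\to-\infty$ uniformly on an
open subset of $Z^\circ$. Since $Q$ is irreducible, the manifold $Z^\circ$
is connected. The same argument along chains of coordinate polydiscs gives
locally uniform convergence on $Z^\circ$.

To include the singular points, choose linear coordinates $(z_1,z')$ in
which $Q$ is monic in $z_1$ of degree $\deg Q$, and set
\[
U_j(z')=\max\{u_j(z_1,z'):\ Q(z_1,z')=0\},\qquad z'\in\C^n.
\]
The function $\exp U_j$ is continuous, and $U_j$ is plurisubharmonic (or
$-\infty$) outside the zero set of the discriminant of $Q$, which is a
proper algebraic set. By the removable singularity theorem the same holds
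on all of $\C^n$. The $U_j$ are locally uniformly bounded above and tend to
$-\infty$ almost everywhere. The mean value inequality and Fatou's lemma
show that they tend to $-\infty$ locally uniformly.

For the last assertion, take a constant sequence and use the
Nullstellensatz.
\end{proof}

\section{Real-Rooted Forms and Complex Rotations}

A real form is called \emph{real-rooted} on a two-dimensional subspace
$E\subset\R^{n+1}$ if its restriction to $E$ is a product of real linear
forms. The zero restriction is allowed. For forms of a fixed degree, this
property is preserved when the form and the subspace pass to a limit.

Let $\Omega_d$ be the set of pairs $(P,\zeta)$, where $P$ is a complex form
of degree $d$ and $\zeta\in\N$, such that
\[
P_\zeta\not\equiv0\quad\text{and}\quad
P_\zeta\ \text{has a root in the disc}\ |w|<1.
\]
By Hurwitz's theorem, $\Omega_d$ is open. The parameter $w$ identifies the
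projectivization of $E_\zeta\otimes\C$ with the Riemann sphere, and complex
conjugation becomes $w\mapsto1/\bar w$. Therefore, for a \emph{real} form
$Q$ of degree $d$,
\begin{equation}\label{real}
(Q,\zeta)\in\Omega_d\quad\Longleftrightarrow\quad
Q\ \text{is not real-rooted on}\ E_\zeta .
\end{equation}

For a real skew-symmetric matrix $W$ we set $(D_WQ)(x)=\nabla Q(x)\cdot Wx$.

\begin{definition}
A real form $Q$ satisfies \emph{condition} (N) if there is a real
skew-symmetric matrix $W$ with the following property: there is no
two-dimensional subspace on which all the forms $\alpha Q+\beta D_WQ$,
$\alpha,\beta\in\R$, are real-rooted.
\end{definition}

The choice $W=0$ gives the simpler sufficient condition
\begin{equation}\tag{N$_0$}
Q\ \text{is not real-rooted on any two-dimensional subspace}.
\end{equation}
Both conditions are open, by compactness of the Grassmannian. Condition
(N$_0$) says that every great circle meets $\{Q=0\}$ in fewer than $d$
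antipodal pairs of points, counted with multiplicity.

The matrices $\exp(i\e W)$, $\e\in\R$, belong to $SO(n+1,\C)$. Composition
with any element of this group preserves $\Hm_m$. The following lemma uses
the classical Hermite--Biehler argument.

\begin{lemma}\label{rot}
If a real form $Q$ of degree $d$ satisfies {\rm(N)}, then there is
$g\in SO(n+1,\C)$ such that $(Q\circ g,\zeta)\in\Omega_d$ for all
$\zeta\in\N$.
\end{lemma}

\begin{proof}
Let $P=U+iV$ with real forms $U,V$, and let $(P,\zeta)\notin\Omega_d$. We
claim that all real combinations of $U$ and $V$ are real-rooted on
$E_\zeta$. This is clear if $P_\zeta\equiv0$. Otherwise put $P^*=U-iV$. The
rational function $\psi=P^*_\zeta/P_\zeta$ has modulus one on $|w|=1$ and
has no poles inside, so $|\psi|\le1$ in the disc. A nontrivial real
combination has the form $R=cP+\bar cP^*$ with $c\in\C\setminus\{0\}$. If
$R_\zeta$ vanishes at an interior point, then $|\psi|=1$ there. Hence
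$\psi$ is constant and $R_\zeta\equiv0$. Thus $(R,\zeta)\notin\Omega_d$,
and the claim follows from (\ref{real}).

Now take $W$ from (N) and write $Q\circ\exp(i\e W)=U_\e+i\e V_\e$ with real
forms $U_\e,V_\e$. Then $U_\e\to Q$ and $V_\e\to D_WQ$ as $\e\to0$. If the
lemma fails, there are $\e_j\to0$, $\e_j\neq0$, and $\zeta_j\to\zeta$ such
that all the forms $\alpha U_{\e_j}+\beta V_{\e_j}$ are real-rooted on
$E_{\zeta_j}$. In the limit, all the forms $\alpha Q+\beta D_WQ$ are
real-rooted on $E_\zeta$. This contradicts (N).
\end{proof}

\section{Injectivity and Inversion of $M_\Gamma$}

The next theorem says that if a harmonic of high degree is small on $Z(P)$,
then the maximum $A(H)$ cannot be attained at a point $\zeta$ whose disc
meets $Z(P)$ without lying in it. The intersection may be tangential, and
it may be a singular point of $Z(P)$.

\begin{theorem}\label{core}
For every compact set $\mathcal C\subset\Omega_d$ there is $m_0$ with the
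following property. If $(P,\zeta)\in\mathcal C$, $m\ge m_0$, $H\in\Hm_m$,
and
\begin{equation}\label{small}
|H(z)|\le e^{-m}A(H)\,L(z)^m\qquad\text{for all } z\in Z(P),
\end{equation}
then $|H(\zeta/2)|\le A(H)/2$.
\end{theorem}

The proof is postponed to Section 6. Our first consequence requires no
hypothesis on the form.

\begin{theorem}\label{loc}
Let $Q$ be a real form of degree $d$. Let $\mathcal K\subset\N$ be a compact
set such that $Q$ is not real-rooted on $E_\zeta$ for any
$\zeta\in\mathcal K$. Then there are $\delta>0$ and $m_0$ such that
\[
|H(\zeta/2)|\le e^{-\delta m}\|H\|,\qquad\zeta\in\mathcal K,
\]
for every $H\in\Hm_m$, $m\ge m_0$, which is divisible by $Q$.
\end{theorem}

\begin{proof}
We may assume that $H\neq0$ and that $\mathcal K$ is invariant under
$\zeta\mapsto e^{i\vp}\zeta$. Given $\zeta_0=e+ie'\in\mathcal K$, define $W$
by $We=e'$, $We'=-e$, and $W=0$ on $E_{\zeta_0}^\perp$. The matrix
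$g=\exp(i\e W)$ is Hermitian. It multiplies $\zeta_0$ by $e^\e$ and
$\bar\zeta_0$ by $e^{-\e}$, and it fixes $E_{\zeta_0}^\perp$.

By (\ref{real}), we can choose $\e,\sigma>0$ and a compact set
$\mathcal C\subset\Omega_d$, all independent of $\zeta_0$, so that
$(Q\circ g,\zeta)\in\mathcal C$ whenever $\zeta\in\N$ lies within distance
$\sigma$ of the circle $\{e^{i\vp}\zeta_0\}$. For all other $\zeta\in\N$,
\[
L(g\zeta/2)=|g\zeta|/\sqrt2\le e^{\e-2\delta},
\]
where $\delta>0$ depends only on $\e$ and $\sigma$.

The harmonic form $H\circ g$ vanishes on $Z(Q\circ g)$. By Theorem
\ref{core}, for large $m$ the maximum $A(H\circ g)$ is attained at a point
of the second kind. Hence Lemma \ref{lie} gives
\[
e^{\e m}|H(\zeta_0/2)|\le A(H\circ g)\le h_m\|H\|\,e^{(\e-2\delta)m}.
\]
Since $h_m\le e^{\delta m}$ for large $m$, the proof is complete.
\end{proof}

\begin{theorem}\label{main}
Let $Q$ be a real form that is irreducible over $\C$ and satisfies
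{\rm(N)}, and let $\Gamma$ be a piece of $\{Q=0\}$. There are $C$ and $m_0$
such that the following statements hold.
\begin{enumerate}
\item[(a)] $\|H\|\le C^m\sup_\Gamma|H|$ for all $H\in\Hm_m$, $m\ge m_0$.
\item[(b)] The kernel of $M_\Gamma$ is finite-dimensional. Specifically,
\[
\ker M_\Gamma=\bigoplus_{m<m_0}\{H\in\Hm_m:\ Q\ \text{divides}\ H\}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that (a) fails. Then there are $m_j\to\infty$ and
$H_j\in\Hm_{m_j}$ with $\|H_j\|=1$ and $\sup_\Gamma|H_j|\le j^{-m_j}$. Take
$g$ from Lemma \ref{rot}, and set $P=Q\circ g$ and $\tilde H_j=H_j\circ g$.
Since $Z(P)=g^{-1}Z(Q)$, Lemma \ref{prop} and homogeneity give numbers
$\e_j\to0$ such that
\[
|\tilde H_j(z)|\le(\e_j|z|)^{m_j}\le\e_j^{m_j}L(z)^{m_j},\qquad z\in Z(P).
\]
On the other hand, by (\ref{bound}),
\[
1=\max_{x\in\sn}|\tilde H_j(g^{-1}x)|\le C^{m_j}A(\tilde H_j).
\]
Thus $\tilde H_j$ satisfies (\ref{small}) for large $j$. Theorem \ref{core}
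with $\mathcal C=\{P\}\times\N$ yields
$0<A(\tilde H_j)\le A(\tilde H_j)/2$, which is impossible. This proves (a).
Statement (b) follows from (a), (\ref{ker}), and Lemma \ref{prop}.
\end{proof}

\begin{remark}
The exponential factor in (a) cannot be avoided in general. If the closure
of $\Gamma$ misses $E_\zeta$, then the harmonics $(x\cdot\zeta)^m$ have norm
one and are exponentially small on $\Gamma$. Note also that if a harmonic
function near the origin of $\R^{n+1}$ vanishes on the cone over $\Gamma$,
then so do its homogeneous components; cf.\ \cite{Ar}. By (b), such
functions form a finite-dimensional space.
\end{remark}

We turn to inversion. Let $d\sigma$ be the area measure on $\Gamma$. Choose
an orthonormal basis $\{Y_{m,j}\}$ of $\Hm_m$ which is also orthogonal in
$L^2(\Gamma,d\sigma)$, and put
$\kappa_{m,j}=\int_\Gamma|Y_{m,j}|^2d\sigma$.

\begin{theorem}\label{inv}
Under the assumptions of Theorem \ref{main}, let $f\in C(\sn)$ be orthogonal
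to the finite-dimensional space $\ker M_\Gamma$, and let $F=M_\Gamma f$.
Then, with convergence in $L^2(\sn)$,
\begin{equation}\label{series}
f=\sum_{\kappa_{m,j}>0}\frac{h_mY_{m,j}}{\kappa_{m,j}}
\int_\Gamma\int_{-1}^1F(\theta,t)\,G_m(t)\,\overline{Y_{m,j}(\theta)}
\,d\mu(t)\,d\sigma(\theta).
\end{equation}
If, moreover, $\sum_m(1+m)^{2s}\|f_m\|_{L^2}^2\le1$ for some $s>0$, and
$\sup|F|\le\delta$ with $0<\delta\le1/2$, then
\[
\|f\|_{L^2}\le C_{s,\Gamma}\,\big(\log(1/\delta)\big)^{-s}.
\]
\end{theorem}

\begin{proof}
By (\ref{FH}), the double integral in (\ref{series}) equals $\kappa_{m,j}$
times the Fourier coefficient of $f$ with respect to $Y_{m,j}$. If
$\kappa_{m,j}=0$, then $Y_{m,j}\in\ker M_\Gamma$ and this coefficient is
zero. This proves (\ref{series}).

Formula (\ref{FH}) also gives $\sup_\Gamma|f_m|\le h_m\delta$. Hence
$\|f_m\|_{L^2}\le C_1^{m+1}\delta$ for all $m$, with a constant $C_1\ge2$
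depending only on $\Gamma$. For $m\ge m_0$ this is Theorem \ref{main}(a).
For each $m<m_0$ we use the fact that $\sup_\Gamma|\cdot|$ is a norm on the
orthogonal complement of the kernel in $\Hm_m$. Splitting the expansion of
$f$ at an integer $K\ge0$, we obtain
\[
\|f\|_{L^2}\le C_1^{K+1}\delta+(1+K)^{-s}.
\]
It remains to take for $K$ the integer part of $\log(1/\delta)/(2\log C_1)$.
\end{proof}

\begin{theorem}\label{open}
Let $Q$ be as in Theorem \ref{main}, $\deg Q=d$. In the space of real forms
of degree $d$ there are a neighborhood $\mathcal U$ of $Q$ and a proper
algebraic subset $\mathcal X$ such that $M_\Gamma$ is injective on $C(\sn)$
whenever $Q'\in\mathcal U\setminus\mathcal X$ and $\Gamma$ is a piece of
$\{Q'=0\}$.
\end{theorem}

\begin{proof}
Take $g$ from Lemma \ref{rot}. Choose a compact neighborhood $\mathcal U$
of $Q$ that consists of irreducible forms and is so small that
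\[
\mathcal C=\{(Q'\circ g,\zeta):Q'\in\mathcal U,\ \zeta\in\N\}\subset\Omega_d.
\]
By Theorem \ref{core}, applied to $H\circ g$, no $Q'\in\mathcal U$ divides
a nonzero $H\in\Hm_m$ with $m\ge m_0$.

For $d\le m<m_0$, the form $Q'$ divides a nonzero element of $\Hm_m$
exactly when the linear map $R\mapsto\Delta(Q'R)$ is not injective on forms
of degree $m-d$. This is an algebraic condition on $Q'$. Condition (N)
forces $d\ge2$, and the map is injective for $Q'=|x|^2x_1^{d-2}$, because
no nonzero multiple of $|x|^2$ is harmonic. Let $\mathcal X$ be the union
of these finitely many proper algebraic sets. The result follows from
(\ref{ker}) and Lemma \ref{prop}.
\end{proof}

\section{Proof of Theorem \ref{core}}

The idea is that a harmonic of large degree varies slowly along the disc
$\{(\zeta+w\bar\zeta)/2:|w|<1\}$ and along the parallel discs nearby. Each
of these discs meets $Z(P)$, where $H$ is small. We combine the two facts
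by an iteration of Cauchy--Kovalevskaya type on shrinking polydiscs.

By compactness and Hurwitz's theorem, there are $b>0$ and $r\in(1/2,1)$ such
that for every $(P,\zeta)\in\mathcal C$ we have $\|P\|\le1/b$,
$\max_{|w|\le1}|P_\zeta(w)|\ge b$, and $P_\zeta(w_0)=0$ for some $w_0$ with
$|w_0|\le r$. In this section all constants, including the lower bound for
$m$, depend only on $n,d,b,r$. After a real rotation and a normalization,
we may assume that
\[
\zeta=(1,i,0,\dots,0),\qquad A(H)=1.
\]

\smallskip\noindent
{\it Step 1. The equation.} For $w\in\C$ and $y\in\C^{n-1}$ we set
\[
z(w,y)=\Big(\frac{1+w}2,\ \frac{i(1-w)}2,\ y\Big),\qquad v(w,y)=H(z(w,y)).
\]
Then $z(w,0)=(\zeta+w\bar\zeta)/2$, and we have to estimate $v(0,0)$. In the
coordinates $s=z_1-iz_2$, $w=z_1+iz_2$, $y$, the Laplacian is
$4\partial_s\partial_w+\Delta_y$, and $v$ is the restriction of $H$ to
$s=1$. By Euler's identity,
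\[
\partial_sH|_{s=1}=mv-wv_w-y\cdot\nabla_yv.
\]
Therefore $\Delta H=0$ gives
\begin{equation}\label{pde}
4(m-1)\,v_w=4w\,v_{ww}+4\,y\cdot\nabla_yv_w-\Delta_yv .
\end{equation}

\smallskip\noindent
{\it Step 2. The initial bounds.} For $z=z(w,y)$ we have
\[
|z|^2=\frac{1+|w|^2}2+|y|^2,\qquad z\cdot z=w+y\cdot y.
\]
If $|w|\le1$ and $|y|\le1$, it follows that
\[
|z|^4-|z\cdot z|^2=\Big(\frac{1-|w|^2}2\Big)^2+O(|y|^2).
\]
Hence $L(z(w,0))=1$ for $|w|\le1$, and (\ref{bound}) gives
\begin{equation}\label{disc}
|v(w,0)|\le h_m,\qquad|w|\le1.
\end{equation}
Moreover, $L(z(w,y))\le1+C|y|^2$ if $|w|\le(1+r)/2$ and $|y|\le1$. Put
\[
\rho=m^{-1/2},\qquad\tau=m^{-1/(3d)},
\]
so that $\rho\le\tau\le1$. For $1\le a\le2$ define
\[
\Pi(a)=\{(w,y):|w-w_0|\le a\tau,\ \max_j|y_j|\le a\rho\},\qquad
N(a)=\max_{\Pi(a)}|v|.
\]
For large $m$ we have $|w|\le(1+r)/2$ on $\Pi(2)$, and so
\begin{equation}\label{start}
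L(z(w,y))^m\le(1+C/m)^m\le C\ \text{ on }\Pi(2),\qquad N(2)\le Ch_m .
\end{equation}

\smallskip\noindent
{\it Step 3. Zeros of $P$ on the neighboring discs.} Let
$\max_j|y_j|\le2\rho$ and $p_y(w)=P(z(w,y))$. We claim that, for large $m$,
the polynomial $p_y$ has a root $w(y)$ with $|w(y)-w_0|\le\tau$.

Since $|p_y-P_\zeta|\le C\rho$ on the unit disc, we have
\[
|p_y(w_0)|\le C\rho,\qquad\max_{|w|\le1}|p_y(w)|\ge b/2.
\]
Suppose that every root $w_*$ of $p_y$ satisfies $|w_*-w_0|>\tau$. Then
\[
|w-w_*|\le2+|w_0-w_*|\le\frac3\tau\,|w_0-w_*|,\qquad|w|\le1.
\]
There are at most $d$ roots, so $b/2\le C\rho\,(3/\tau)^d=3^dC\,m^{-1/6}$.
This is false for large $m$, and the claim is proved. We need no regularity
of $w(y)$ as a function of $y$. By (\ref{small}) and (\ref{start}),
\begin{equation}\label{data}
|v(w(y),y)|\le Ce^{-m}.
\end{equation}

\smallskip\noindent
{\it Step 4. The iteration.} Let $1\le a<a+\delta\le2$. By Cauchy's
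inequalities, the three terms on the right-hand side of (\ref{pde}) are
bounded on $\Pi(a)$ by
\[
\frac{CN(a+\delta)}{\delta^2\tau^2},\qquad
\frac{CN(a+\delta)}{\delta^2\tau},\qquad
\frac{CN(a+\delta)}{\delta^2\rho^2},
\]
respectively. Each bound is at most $Cm\,\delta^{-2}N(a+\delta)$. The factor
$m$ cancels against the left-hand side of (\ref{pde}), and we get
\[
|v_w|\le C\delta^{-2}N(a+\delta)\quad\text{on }\Pi(a).
\]
If $(w,y)\in\Pi(a)$, the segment from $(w(y),y)$ to $(w,y)$ lies in
$\Pi(a)$ and has length at most $3\tau$. Integrating along it and using
(\ref{data}), we obtain
\begin{equation}\label{iter}
N(a)\le Ce^{-m}+C\tau\delta^{-2}N(a+\delta).
\end{equation}
Let $k$ be the integer part of $m^{1/(7d)}$, and let $\delta=1/k$. Then
$\tau\delta^{-2}\le m^{-1/(21d)}$, so the coefficient of $N(a+\delta)$ in
(\ref{iter}) is at most $1/e$ for large $m$. We apply (\ref{iter}) with
$a=1,1+\delta,\dots,2-\delta$ and use (\ref{start}). Since $k\le m$, this
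gives
\begin{equation}\label{gain}
N(1)\le Ce^{-m}+e^{-k}N(2)\le Ch_me^{-k}.
\end{equation}

\smallskip\noindent
{\it Step 5. Return to the center of the disc.} The map
$u=(w-w_0)/(1-\bar w_0w)$ is an automorphism of the unit disc. Define
$\Phi(u)=v(w,0)/h_m$. By (\ref{disc}), $|\Phi|\le1$ for $|u|\le1$. If
$|u|\le\tau/2$, then $|w-w_0|\le\tau$, and (\ref{gain}) gives
$|\Phi(u)|\le Ce^{-k}$. The point $w=0$ corresponds to $u=-w_0$, which lies
in the disc $|u|\le r$. By the maximum principle and Hadamard's
three-circles theorem,
\[
|v(0,0)|\le h_m\,(Ce^{-k})^\gamma,\qquad
\gamma=\frac{\log(1/r)}{\log(2/\tau)}\ge\frac c{\log m}.
\]
Thus, for large $m$,
\[
|H(\zeta/2)|\le(m+1)^n\exp\Big(-\frac{c\,m^{1/(7d)}}{\log m}\Big)\le\frac12 .
\]
This proves the theorem. \qed

\section{Three Classes of Hypersurfaces Satisfying Condition (N)}

The proofs in this section use only the definition of (N). In each case,
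all the conclusions of Theorems \ref{main}, \ref{inv}, and \ref{open}
follow.

\subsection{Algebraic Ovaloids}
By a \emph{positively curved algebraic ovaloid} we mean a hypersurface
$\Sigma$ in an open hemisphere with two properties. First, its central
projection onto $\R^n$ bounds a convex body and has positive Gaussian
curvature. Second, $\Sigma\cup(-\Sigma)$ is the \emph{whole} zero set in
$\sn$ of a real form whose gradient does not vanish on $\Sigma$.

\begin{theorem}\label{convex}
A positively curved algebraic ovaloid that does not lie on a quadratic cone
is a piece of $\{Q=0\}$ for an irreducible form $Q$ satisfying
{\rm(N$_0$)}. In particular, $\ker M_\Gamma$ is finite-dimensional for
every nonempty open subset $\Gamma$ of this ovaloid.
\end{theorem}

\begin{proof}
The ovaloid $\Sigma$ is connected and real-analytic. As in Section 3, some
real factor $Q$ of the defining form is irreducible over $\C$ and vanishes
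on $\Sigma$. Its zero set in $\sn$ is $\Sigma\cup(-\Sigma)$, its gradient
does not vanish there, and its degree is at least three. By convexity and
positivity of the curvature, a great circle misses $\Sigma$, or crosses it
transversally at two points, or touches it at one point with intersection
multiplicity two. So the restriction of $Q$ to any two-dimensional subspace
is nonzero and has at most two real linear factors, counted with
multiplicity.
\end{proof}

An example is the ovaloid whose central projection is
$|y|^2+y_1^4+\dots+y_n^4=1$. The small spheres in $\mathbb S^3$ mentioned in
the Introduction show that quadrics have to be excluded.

\subsection{Curves of Small Total Curvature}

\begin{theorem}\label{curv}
Let $n=2$, and let $Q$ be a real form of degree $d$, irreducible over $\C$,
whose gradient does not vanish on $\Sigma=\mathbb S^2\cap Z(Q)$. Let
$\varkappa$ be the curvature of $\Sigma$ as a curve in $\R^3$. If
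\[
\int_\Sigma\varkappa\,ds<2\pi d,
\]
then $Q$ satisfies {\rm(N)}. In particular, $\ker M_\Gamma$ is
finite-dimensional for every open arc $\Gamma\subset\Sigma$.
\end{theorem}

\begin{proof}
The total curvature of a finite union of smooth closed curves in $\R^3$
equals $\pi$ times the mean, over $p\in\mathbb S^2$, of the number of
critical points of the height function $p\cdot x$; see \cite{Mi}. For
almost all $p$ these points are nondegenerate. Hence we can choose $p$ so
that $p\cdot x$ has fewer than $2d$ critical points on $\Sigma$, all of them
nondegenerate. Put
\[
Wx=p\times x,\qquad F=Q+iD_WQ.
\]
We have $D_WQ=p\cdot(x\times\nabla Q)$, and $x\times\nabla Q$ is a
nonvanishing tangent field along $\Sigma$. So the zeros of
$F:\mathbb S^2\to\C$ are exactly these critical points, and the real
differential of $F$ is invertible at each of them. Since
$F(-x)=(-1)^dF(x)$ and the antipodal map reverses the orientation of
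$\mathbb S^2$, antipodal zeros have opposite indices $\pm1$.

Suppose that all the forms $\alpha Q+\beta D_WQ$ are real-rooted on a plane
$E$. We shall show that $F$ has at least $2d$ zeros, which is a
contradiction. Let $2k$ be the number of zeros on $\mathbb S^2\cap E$. They
are simple zeros of the restriction, so
\[
F|_E=R\,(U+iV),
\]
where $R$ is a product of $k$ real linear forms, and $U,V$ are real forms
on $E$ of degree $d-k$ without common real roots. If $k=d$, we are done.
Let $k<d$.

All real combinations of $U$ and $V$ are real-rooted. In particular, $U$ and
$V$ have no common complex root. Thus $U/V$ is a rational function of
degree $d-k$ on the complex projective line, and it takes values in
$\R\cup\{\infty\}$ only at real points. It has no real critical points,
because near such a point it would take these values off the real line as
well. So it is a $(d-k)$-fold covering of the real projective line.
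Consequently, $\arg(U+iV)$ changes by $\pm2\pi(d-k)$ along
$\mathbb S^2\cap E$.

Take a hemisphere bounded by $\mathbb S^2\cap E$ and remove small half-discs
around the $2k$ boundary zeros. Consider the change of $\arg F$ along the
new boundary as the radii tend to zero. The arcs lying in $E$ contribute
$\pm2\pi(d-k)$ in the limit. A small half-circle contributes $-\pi$ times
the index of its zero, and these contributions cancel in antipodal pairs.
Hence the open hemisphere contains at least $d-k$ zeros. The total number
of zeros is at least $2(d-k)+2k=2d$.
\end{proof}

For a great circle we have $d=1$, the total curvature is exactly $2\pi d$,
and the kernel is infinite-dimensional.

\subsection{Nodal Sets of Random Harmonics}
If $Q$ itself is harmonic, then $Q\in\ker M_\Gamma$, so finite dimension is
the most one can ask for. Let $Y_1,\dots,Y_{h_d}$ be a real orthonormal
basis of $\Hm_d$, let $\xi$ be a standard Gaussian vector in $\R^{h_d}$, and
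set
\[
Q=h_d^{-1/2}\sum_j\xi_jY_j .
\]

\begin{theorem}\label{random}
There is $c=c(n)>0$ such that for all large $d$, with probability at least
$1-e^{-c\sqrt d}$, the form $Q$ is irreducible over $\C$ and satisfies
{\rm(N$_0$)}. In this event, $0<\dim\ker M_\Gamma<\infty$ for every piece
$\Gamma$ of the nodal set of $Q$.
\end{theorem}

\begin{proof}
The harmonic forms $(z\cdot\zeta)^d$, $\zeta\in\N$, have no common zero
$z\neq0$. By Bertini's theorem, $Q$ almost surely defines a smooth
hypersurface in $\C P^n$. Since $n\ge2$, it is then irreducible.

For $\zeta=e+ie'$ put $T(\vp)=Q(e\cos\vp+e'\sin\vp)$. Let $\mathcal R$ be the
closed set of all functions
\[
R(\vp)=a\prod_{j=1}^d\sin(\vp-\vp_j),\qquad a,\vp_j\in\R,
\]
and let $X_\zeta$ be the distance from $T$ to $\mathcal R$ in
$L^2(d\vp/2\pi)$. Condition (N$_0$) means that $X_\zeta>0$ for all
$\zeta\in\N$. We first fix $\zeta$.

The process $T$ is stationary and Gaussian. By the Fourier expansion of
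Gegenbauer polynomials, its covariance is
\[
G_d(\cos\vp)=\sum_{k=0}^d\nu_k\,e^{i(d-2k)\vp},\qquad
\nu_k=\frac{(\lambda)_k}{k!}\,\frac{(\lambda)_{d-k}}{(d-k)!}\,
\frac{d!}{(2\lambda)_d}.
\]
Here $\lambda\ge1/2$ and $(\lambda)_k/k!\sim k^{\lambda-1}/\Gamma(\lambda)$.
It follows that $\max_k\nu_k\le Cd^{-1/2}$, and that the probability
measures $\sum_k\nu_k\delta_{1-2k/d}$ converge weakly to a measure with
density proportional to $(1-s^2)^{\lambda-1}$ on $[-1,1]$.

The linear map $\xi\mapsto T\in L^2$ has norm $(\max_k\nu_k)^{1/2}$. Hence
$X_\zeta$ is a Lipschitz function of $\xi$ with constant $Cd^{-1/4}$. The
Gaussian concentration inequality \cite{Le} gives
\begin{equation}\label{conc}
\mathbb P\big(|X_\zeta-\mathbb EX_\zeta|>t\big)\le2e^{-ct^2\sqrt d},
\qquad t>0.
\end{equation}

To bound $\mathbb EX_\zeta$ from below, put
$\Lambda(T)=(TT''-T'^2)/d^2$. For $R\in\mathcal R$ we have
$\Lambda(R)\le0$, because $\log|\sin\vp|$ is concave between its
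singularities. Let $R$ be a point of $\mathcal R$ nearest to $T$. Since
$0\in\mathcal R$, we have $\|R\|_2\le2\|T\|_2$. Differentiation has norm at
most $d$ on trigonometric polynomials of degree $d$ in $L^2$. Therefore the
positive part of $\Lambda(T)$ satisfies
\[
\|\Lambda(T)_+\|_1\le\|\Lambda(T)-\Lambda(R)\|_1
\le2\|T-R\|_2(\|T\|_2+\|R\|_2)\le6X_\zeta\|T\|_2 .
\]
By stationarity and the equality $\mathbb E\|T\|_2^2=1$,
\[
\mathbb E\,[\Lambda(T)_+(0)]\le6\,(\mathbb EX_\zeta^2)^{1/2}.
\]
The limiting spectral measure has a density. So the covariance matrix of
$(T(0),T'(0)/d,T''(0)/d^2)$ tends to a nondegenerate matrix, and the
left-hand side tends to a positive number. By (\ref{conc}), the variance of
$X_\zeta$ tends to zero. Hence $\mathbb EX_\zeta\ge2c_1$ for some $c_1>0$
and all large $d$, and
\begin{equation}\label{one}
\mathbb P(X_\zeta<c_1)\le2e^{-c\sqrt d}.
\end{equation}

Finally, $\sum_jY_j^2=h_d$ on $\sn$, so $\|Q\|\le|\xi|$. Outside an event
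of probability at most $e^{-cd}$ we have $|\xi|\le d^n$. In that case,
Bernstein's inequality on great circles shows that $X_\zeta$ is a Lipschitz
function of $\zeta$ with constant $Cd^{n+1}$. Choose a net in $\N$ of mesh
$c_1/(2Cd^{n+1})$ whose cardinality is polynomial in $d$, and apply
(\ref{one}) at each of its points. With probability at least
$1-e^{-c\sqrt d}$, for a smaller $c$ and large $d$, we obtain
$X_\zeta\ge c_1/2$ for all $\zeta\in\N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A00} M. Agranovsky, On a problem of injectivity for the Radon
transform on a paraboloid, Contemp. Math. 251 (2000), 1--14.

\bibitem{A20} M. Agranovsky, Non-central Funk--Radon transforms: single and
multiple, J. Funct. Anal. 279 (2020).

\bibitem{AK} M. Agranovsky and Ya. Krasnov, Quadratic divisors of harmonic
polynomials in $\R^n$, J. Anal. Math. 82 (2000), 379--395.

\bibitem{AQ} M. Agranovsky and E. T. Quinto, Injectivity sets for the Radon
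transform over circles and complete systems of radial functions, J. Funct.
Anal. 139 (1996), 383--414.

\bibitem{AR} M. Agranovsky and B. Rubin, On two families of Funk-type
transforms, arXiv preprint, August 2019.

\bibitem{AVZ} M. Agranovsky, V. V. Volchkov, and L. Zalcman, Conical
uniqueness sets for the spherical Radon transform, Bull. London Math. Soc.
31 (1999), 231--236.

\bibitem{Ar} D. H. Armitage, Cones on which entire harmonic functions can
vanish, Proc. Roy. Irish Acad. Sect. A 92 (1992), 107--110.

\bibitem{BR} J. Bourgain and Z. Rudnick, On the nodal sets of toral
eigenfunctions, Invent. Math. 185 (2011), 199--237.

\bibitem{BC} M. Brelot and G. Choquet, Polyn\^omes harmoniques et
polyharmoniques, Second colloque sur les \'equations aux d\'eriv\'ees
partielles (Bruxelles, 1954), 1955, 45--66.

\bibitem{De} Z. Deng, A proof of the common root conjecture for Legendre
polynomials, arXiv:2609.22330.

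\bibitem{Gr} J. E. Greilhuber, Quadratic cones on which few harmonic
functions vanish, arXiv:2407.07039.

\bibitem{HQ} R. Hielscher and M. Quellmalz, Reconstructing a function on the
sphere from its means along vertical slices, Inverse Probl. Imaging 10
(2016), 711--739.

\bibitem{Le} M. Ledoux, The Concentration of Measure Phenomenon, Amer. Math.
Soc., Providence, RI, 2001.

\bibitem{LM} A. Logunov and E. Malinnikova, Ratios of harmonic functions
with the same zero set, Geom. Funct. Anal. 26 (2016), 909--925.

\bibitem{MW} D. Mangoubi and A. Weller Weiser, Harmonic functions vanishing
on a cone, arXiv:1703.09905.

\bibitem{Mi} J. Milnor, On the total curvature of knots, Ann. of Math. 52
(1950), 248--257.

\bibitem{Mo} M. Morimoto, Analytic Functionals on the Sphere, Amer. Math.
Soc., Providence, RI, 1998.

\bibitem{Ru} B. Rubin, The vertical slice transform on the unit sphere,
Fract. Calc. Appl. Anal. 22 (2019), 899--917.

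\bibitem{Sch} R. Schneider, Functions on a sphere with vanishing integrals
over certain subspheres, J. Math. Anal. Appl. 26 (1969), 381--384.

\bibitem{TZ} J. A. Toth and S. Zelditch, Nodal intersections and geometric
control, J. Differential Geom. 117 (2021), 345--393.

\bibitem{Un} P. Ungar, Freak theorem about functions on a sphere, J. London
Math. Soc. 29 (1954), 100--103.

\bibitem{Va} I. Vasilyev, On the zero sets of harmonic polynomials,
arXiv:2506.24116.

\bibitem{Ze} S. Zelditch, Ergodicity and intersections of nodal sets and
geodesics on real analytic surfaces, arXiv:1210.0834.

\end{thebibliography}

\end{document}
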